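\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Zcl}[1]{\overline{#1}^{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mt}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of Borel density for approximate lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Approximate lattices, Borel density, split solvable groups}
\subjclass[2020]{Primary: 22E40; Secondary: 20G25, 22D40}

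\begin{abstract}
We give a short proof of the theorem of Bj\"orklund, Hartnick and Stulemeijer that strong and uniform approximate lattices are Zariski dense in semisimple groups without compact factors and in split solvable groups, over any local field. By taking one limit in a Grassmannian we show that the Zariski closure of $\Lambda^{-1}\Lambda$ contains every split solvable subgroup. No density theorem for subgroups and no structure theory of approximate subgroups is used.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Borel \cite{Borel}, a polynomial which vanishes on a lattice in a semisimple group without compact factors vanishes on the whole group. Dani \cite{Dani} and Shalom \cite{Shalom} proved the corresponding result for split solvable groups. Bj\"orklund, Hartnick and Stulemeijer \cite{BHS} extended both theorems to the approximate lattices of \cite{BH}, whose definition we recall in Section~\ref{SecHull}.

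\begin{mt}[\cite{BHS}]
Let $\bG$ be a connected algebraic group over a local field $k$, and put $G=\bG(k)$. Suppose that $\bG$ is semisimple and $G$ has no compact factors, or that $\bG$ is solvable and $k$-split. If $\Lambda\subset G$ is a strong approximate lattice or a uniform approximate lattice, then $\Lambda$ is Zariski dense in $\bG$.
\end{mt}

The purpose of this article is to give a direct proof which treats all cases, in every characteristic, by the same argument.

The proof in \cite{BHS} first shows that the Zariski closure of $\Lambda$ is commensurable to an algebraic subgroup $H$. It then excludes $H\neq G$ case by case, by means of joinings, proximality of stationary measures on flag varieties, Stuck's results on algebraic subgroups, a unimodularity theorem, and Shalom's theorem on invariant measures. The shortest later approach known to us goes through Selberg's property~(S). Hrushovski \cite[Appendix~A]{Hrushovski} establishes this property for approximate lattices of finite covolume and then appeals to the Borel--Wang density theorem; see also Machado \cite{Machado}. This avoids joinings, but one still has to pass from $\Lambda$ to a subgroup and to import a density theorem for subgroups.

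Our argument needs neither of these two steps. Let $f$ be a polynomial vanishing on $\Lambda^{-1}\Lambda$, and let $S<G$ be a split solvable subgroup. If $P$ is a translate of $\Lambda$, or a limit of translates, and $u\in P$, then the space $L$ of polynomials of bounded degree vanishing on $P$ satisfies
\[
f(u^{-1}\,\cdot\,)\in L\qquad\text{and}\qquad \varphi(u)=0\ \text{ for all }\varphi\in L.
\]
These are closed conditions on the pair $(L,u)$. We translate $P$ along a sequence in $S$ in such a way that $L$ converges to an $S$-invariant subspace, while the translates of $P$ keep returning close to the identity. For the limiting pair the two conditions give $f(u^{-1}Su)=0$, with $u$ as close to $e$ as we wish. Thus $f$ vanishes on $S$; this is Theorem~\ref{Difference}. Since $\bG$ is a finite product of split solvable subgroups, some power of $\Lambda$ is Zariski dense, and hence so is $\Lambda$.

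The use of projective dynamics in this context is due to Furstenberg \cite{Furstenberg}. Vanishing ideals were used as points of Grassmannians by Gelander and Levit \cite{GL} in their density theorem for invariant random subgroups. The measure estimates of Section~\ref{SecHull} are versions of the classical arguments of Blichfeldt and Poincar\'e, and are close to the proofs of property~(S) in \cite{Hrushovski,Machado}. Lemma~\ref{Curve} is a variation on the usual proof of the fixed point theorem for split solvable groups \cite[15.2]{LAG}. Our contribution is Theorem~\ref{Difference} and its proof, which we have not found in the literature. The results we quote without proof are textbook facts on algebraic groups, none of which concerns discrete subgroups or measures.

Section~\ref{SecHull} provides the recurrence and Section~\ref{SecSplit} the sequence in $S$. They are combined in Section~\ref{SecProof}. Section~\ref{SecVariants} records what else the argument gives.

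Throughout, $k$ is a local field. Boldface letters denote linear algebraic $k$-groups, and the corresponding italic letters their groups of $k$-points. Topological terms refer to the locally compact topology unless we say ``Zariski''. We write $\Zcl{X}$ for the Zariski closure of $X\subset G$ in $\bG=\bG(\bar k)$; it is the common zero set of those $f\in k[\bG]$ which vanish on $X$. As usual, \emph{no compact factors} means that no almost $k$-simple factor of $\bG$ has a compact group of $k$-points.

\section{Approximate lattices and recurrence}\label{SecHull}

\subsection{Definitions}
In this section $G$ may be any locally compact second countable group. A subset $\Lambda\subset G$ is an \emph{approximate subgroup} if $e\in\Lambda=\Lambda^{-1}$ and $\Lambda^2\subset F\Lambda$ for some finite $F\subset G$. A subset $\Lambda$ is \emph{uniformly discrete} if $e$ is isolated in $\Lambda^{-1}\Lambda$; it is then closed and countable. A closed and discrete approximate subgroup is uniformly discrete, because $F\Lambda$ meets each compact set in a finite set.

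The \emph{hull} $\Omega_\Lambda$ of a closed set $\Lambda\subset G$ is the closure of $\{g\Lambda\mid g\in G\}$ in the space of closed subsets of $G$ with the Chabauty--Fell topology. About this topology we only need to know that
\[
E(O):=\{P\in\Omega_\Lambda\mid P\cap O\neq\emptyset\}
\]
is open whenever $O\subset G$ is open. In particular, if $P\in\Omega_\Lambda$ meets two open sets $O_1,O_2$, then so does some $g\Lambda$, and hence $O_1^{-1}O_2$ meets $\Lambda^{-1}\Lambda$. This shows that
\begin{equation}\label{HullDiff}
P^{-1}P\subset\overline{\Lambda^{-1}\Lambda}\qquad\text{for all }P\in\Omega_\Lambda.
\end{equation}

Following \cite{BH,BHS}, a closed and discrete approximate subgroup $\Lambda$ is a \emph{uniform approximate lattice} if $G=K\Lambda$ for some compact set $K$ (equivalently, $G=\Lambda K^{-1}$). It is a \emph{strong approximate lattice} if $\Omega_\Lambda$ carries a $G$-invariant Borel probability measure $\nu$ with $\nu(\{\emptyset\})=0$. Both conditions will be used only through the following property.

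\begin{definition}
A closed set $\Lambda\subset G$ is \emph{recurrent} if for every sequence $(g_n)$ in $G$ and every identity neighbourhood $U$ there is $P\in\Omega_\Lambda$ such that $g_nP\cap U\neq\emptyset$ for infinitely many $n$.
\end{definition}

To verify it we may take $U$ open and as small as we like. We use the fact that if sets $E_n$ in a finite measure space all have measure at least $c>0$, then some point lies in infinitely many of them; indeed, $\bigcap_N\bigcup_{n\geq N}E_n$ has measure at least $c$.

\subsection{The uniform case}
Let $m$ be a right Haar measure on $G$.

\begin{lemma}\label{Uniform}
Let $\Lambda\subset G$ be uniformly discrete, and suppose that $G=K\Lambda$ for a Borel set $K$ with $m(K)<\infty$. Then $\Lambda$ is recurrent.
\end{lemma}

\begin{proof}
Take $U$ so small that $U^{-1}U\cap\Lambda^{-1}\Lambda=\{e\}$. For each $g\in G$ the sets $gU\lambda^{-1}$, $\lambda\in\Lambda$, are then pairwise disjoint, so
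\begin{equation}\label{Packing}
m(gU)\leq\sum_{\lambda\in\Lambda}m(gU\cap K\lambda)=\sum_{\lambda\in\Lambda}m(gU\lambda^{-1}\cap K)=m(gU\Lambda^{-1}\cap K)\leq m(K).
\end{equation}
The modular homomorphism $g\mapsto m(gU)/m(U)$ is therefore bounded, hence trivial. By \eqref{Packing} again, each of the sets $g_n^{-1}U\Lambda^{-1}\cap K$ has measure at least $m(U)>0$. Choose $x$ in infinitely many of them and put $P=x\Lambda$.
\end{proof}

\subsection{The strong case}

\begin{lemma}\label{Strong}
Let $\Lambda\subset G$ be closed, and suppose that $\Omega_\Lambda$ carries a $G$-invariant probability measure $\nu$ with $\nu(\{\emptyset\})=0$. Then $\Lambda$ is recurrent.
\end{lemma}

\begin{proof}
Countably many translates $gU$ cover $G$, so countably many translates $gE(U)=E(gU)$ cover $\Omega_\Lambda\setminus\{\emptyset\}$. Hence $\nu(E(g_n^{-1}U))=\nu(E(U))>0$ for all $n$. Choose $P$ in infinitely many of the sets $E(g_n^{-1}U)$.
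\end{proof}

\section{Split solvable groups}\label{SecSplit}

\subsection{Cross sections}\label{SecSections}
A $k$-group $\bS$ is \emph{$k$-split solvable} if it has a chain of $k$-subgroups
\[
\{e\}=\bS_0\lhd\bS_1\lhd\dots\lhd\bS_r=\bS
\]
whose successive quotients are $k$-isomorphic to $\Ga$ or $\Gm$. For $r\geq1$ put $\bS'=\bS_{r-1}$, and identify $\bA=\bS/\bS'$ with $\Ga$ or $\Gm$.

We recall the standard fact, going back to Rosenlicht (see \cite{Brion} for a modern account of these methods), that the quotient map $\pi\colon\bS\to\bA$ has a section $\sigma\colon\bA\to\bS$ which is a $k$-morphism of varieties. Indeed, $\pi$ is the composite of the maps $\bS/\bS_{i-1}\to\bS/\bS_i$ for $0<i<r$, each of which is a $\Ga$- or $\Gm$-torsor. Over $\bA$ all such torsors are trivial, since $\bA$ is the spectrum of a principal ideal domain, and so the identity map of $\bA$ lifts step by step. It follows that $\bS\cong\bA\times\bS'$ as a $k$-variety. By induction $\bS$ is $k$-isomorphic to an open subset of an affine space, so $S$ is Zariski dense in $\bS$.

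\subsection{Limits along a curve are fixed points}

\begin{lemma}\label{Curve}
Let $\bS$ be $k$-split solvable and let $W$ be a finite-dimensional algebraic representation of $\bS$ over $k$. There is a sequence $(s_n)$ in $S$ such that, for every $x\in\mathbb P(W)$, the sequence $(s_nx)$ converges to a point fixed by $S$.
\end{lemma}

\begin{proof}
By a \emph{curve} we mean a $k$-morphism of varieties $\gamma\colon\mathbb A^1\setminus\{0\}\to\bS$. For $0\neq w\in W$, the expression $\gamma(t)w$ is a non-zero Laurent polynomial in $t$ with coefficients in $W$. Let $w_\gamma\neq0$ be the coefficient of its highest power of $t$. Then
\[
\gamma(t)[w]\longrightarrow[w_\gamma]\qquad\text{as }|t|\to\infty.
\]
It suffices to find a curve $\gamma$ such that $S$ fixes $[w_\gamma]$ for all $w\neq0$, since we can then take $s_n=\gamma(t_n)$ with $|t_n|\to\infty$. We use induction on $r$, the case $r=0$ being trivial. Let $\beta$ be such a curve for $\bS'$, and let $\sigma$ be the section above. Choose an integer $D\geq0$ such that the matrix entries of $\sigma(t)$ on $W$ involve only powers $t^j$ with $|j|\leq D$, and set
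\[
\gamma(t):=\sigma(t)\beta(t^N),\qquad N:=2D+1.
\]

Fix $w\neq0$ and write $\beta(t)w=t^dv+(\text{lower powers of }t)$, where $v=w_\beta$. In $\gamma(t)w$, the terms coming from $t^{Nd}\sigma(t)v$ have degree at least $Nd-D$, and all others have degree at most $N(d-1)+D<Nd-D$. Hence $w_\gamma=v_\sigma$.

Now let $s\in S$, and write $*$ for the group law of $\bA$. Since $s\sigma(t)\in\sigma(\pi(s)*t)S'$ and $S'$ fixes $[v]$, we have
\[
s\,\sigma(t)[v]=\sigma(\pi(s)*t)[v].
\]
As $|t|\to\infty$, also $|\pi(s)*t|\to\infty$, and in the limit we obtain $s[v_\sigma]=[v_\sigma]$.
\end{proof}

\section{Proof of the density theorem}\label{SecProof}

\subsection{Zariski closures of difference sets}

\begin{theorem}[Difference sets and split solvable subgroups]\label{Difference}
Let $\bG$ be a linear algebraic $k$-group and let $\Lambda\subset G$ be a recurrent closed set. Then $\Zcl{\Lambda^{-1}\Lambda}$ contains every $k$-split solvable subgroup $\bS$ of $\bG$.
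\end{theorem}

\begin{proof}
Let $f\in k[\bG]$ vanish on $\Lambda^{-1}\Lambda$. Since $S$ is Zariski dense in $\bS$, it is enough to show that $f$ vanishes on $S$. Under the action $(g\cdot\varphi)(x)=\varphi(g^{-1}x)$, the function $f$ lies in a finite-dimensional algebraic subrepresentation $V\subset k[\bG]$ \cite[1.9]{LAG}. The Pl\"ucker embedding identifies the Grassmannian of all subspaces of $V$ with a closed invariant subset of $\mathbb P(\bigwedge V)$. By Lemma~\ref{Curve} there is thus a sequence $(s_n)$ in $S$ such that, for every subspace $L\subset V$, the subspaces $s_nL$ converge to an $S$-invariant subspace.

Let $U$ be a compact identity neighbourhood in $G$. By recurrence there are $P\in\Omega_\Lambda$ and, along a subsequence, points $u_n\in s_nP\cap U$ converging to some $u\in U$. Put
\[
L:=\{\varphi\in V\mid \varphi|_P=0\},\qquad L_\infty:=\lim_n s_nL.
\]
Then $s_nL$ consists of the functions in $V$ which vanish on $s_nP$. We have $u_n\in s_nP$, and hence $u_n^{-1}s_nP\subset P^{-1}P$, a set on which $f$ vanishes by \eqref{HullDiff}. Therefore
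\[
u_n\cdot f\in s_nL\qquad\text{and}\qquad\varphi(u_n)=0\ \text{ for all }\varphi\in s_nL.
\]
Both conditions pass to the limit, as one sees by choosing bases of $s_nL$ which converge to a basis of $L_\infty$. Thus
\[
u\cdot f\in L_\infty\qquad\text{and}\qquad\varphi(u)=0\ \text{ for all }\varphi\in L_\infty.
\]
For $s\in S$, the function $\varphi=(s^{-1}u)\cdot f$ lies in $L_\infty$ by invariance, and so
\[
f(u^{-1}su)=\varphi(u)=0.
\]
Every identity neighbourhood contains such a point $u$. By continuity, $f(s)=0$.
\end{proof}

\begin{corollary}\label{Abstract}
Suppose that $\bG$ is connected and that $\bG=\mathbf H_1\cdots\mathbf H_\ell$ for $k$-split solvable subgroups $\mathbf H_i$. Then every recurrent closed approximate subgroup $\Lambda\subset G$ is Zariski dense in $\bG$.
\end{corollary}

\begin{proof}
Let $\Lambda^2\subset F\Lambda$ with $F$ finite, so that $\Lambda^{2\ell}\subset F^{2\ell-1}\Lambda$. Translations are Zariski homeomorphisms, whence $\Zcl{X}\,\Zcl{Y}\subset\Zcl{XY}$ for all $X,Y\subset G$. Theorem~\ref{Difference} now gives
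\[
\bG=\mathbf H_1\cdots\mathbf H_\ell\subset\Zcl{\Lambda^{2\ell}}\subset F^{2\ell-1}\,\Zcl{\Lambda}.
\]
As $\bG$ is irreducible, one of these finitely many translates of $\Zcl{\Lambda}$ equals $\bG$.
\end{proof}

\subsection{The solvable and semisimple cases}
To check the hypothesis of the corollary for semisimple groups we use three standard facts.
\begin{enumerate}
\item[(a)] The group generated by a family of connected $k$-subgroups of $\bG$ is a connected closed $k$-subgroup, and it is the product of finitely many members of the family, repetitions being allowed \cite[2.2]{LAG}.
\item[(b)] If $\bG$ is connected semisimple, then $G$ is Zariski dense in $\bG$, the group $\bG$ is the almost direct product of its almost $k$-simple factors, and every connected normal $k$-subgroup is a product of some of these factors \cite[18.3 and 22.10]{LAG}.
\item[(c)] A connected semisimple $k$-group whose group of $k$-points is not compact contains a non-trivial $k$-split torus \cite[I.2.3.6]{Margulis}.
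\end{enumerate}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{Uniform} or Lemma~\ref{Strong}, $\Lambda$ is recurrent. If $\bG$ is $k$-split solvable, apply Corollary~\ref{Abstract} with $\ell=1$.

If $\bG$ is semisimple, let $\mathbf N$ be the subgroup generated by all $k$-split tori. By (a) it is a connected closed $k$-subgroup and a finite product of such tori. It is normalized by $G$, hence normal in $\bG$ by (b). By (c) it meets each almost $k$-simple factor in a subgroup of positive dimension, so $\mathbf N=\bG$ by (b). Thus Corollary~\ref{Abstract} applies again.
\end{proof}

\section{Variants and limitations}\label{SecVariants}

\subsection{Weaker hypotheses}
Lemma~\ref{Uniform} does not require $K$ to be compact, so it covers the approximate lattices of finite covolume considered in \cite{Hrushovski}. Lemma~\ref{Strong} does not require $\Lambda$ to be discrete. Together with Corollary~\ref{Abstract} and fact (a), they give the following statement, which also applies to groups such as $\mathbf{SL}_n\ltimes\Ga^n$.

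\begin{theorem}
Let $\bG$ be a linear algebraic $k$-group generated by its $k$-split solvable subgroups, and let $\Lambda\subset G$ be a closed approximate subgroup. Suppose that $\Lambda$ is discrete and $G=K\Lambda$ for a Borel set $K$ of finite right Haar measure, or that $\Omega_\Lambda\setminus\{\emptyset\}$ carries a $G$-invariant probability measure. Then $\Lambda$ is Zariski dense in $\bG$.\qed
\end{theorem}

\subsection{The role of approximate closure under products}
The inclusion $\Lambda^2\subset F\Lambda$ plays no part in Theorem~\ref{Difference}. It cannot be dropped from Corollary~\ref{Abstract}, and this is the reason for working with $\Lambda^{-1}\Lambda$ rather than with $\Lambda$.

\begin{example}
Let $G=\mathrm{SL}_2(\mathbb R)$ and let $X\subset G$ be the set of matrices of trace zero. For $g\in G$, the function $h\mapsto\operatorname{tr}(hg)$ on the connected group $\mathrm{SO}(2)$ is odd under $h\mapsto-h$, and so has a zero. Hence $G=\mathrm{SO}(2)X$. Fix a compact symmetric identity neighbourhood $O$, and let $\Lambda\subset X$ be maximal subject to $\Lambda^{-1}\Lambda\cap O=\{e\}$. Then $X\subset\Lambda O$. Taking inverses and using $x^{-1}=-x$ for $x\in X$, we get $X\subset O\Lambda$, and thus $G=\mathrm{SO}(2)O\Lambda$. By Lemma~\ref{Uniform} the uniformly discrete set $\Lambda$ is recurrent, although it lies in the hypersurface $X$.
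\end{example}

\end{document}
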